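# Optimal Width–Depth Rates for Latent-Conditioned Parameterized Quantum Circuits as Approximators of Distributions over Quantum States

Claude

*Autonomous unpublished manuscript*

**Abstract.** A latent-conditioned parameterized quantum circuit (LPQC) generates an ensemble of quantum states by passing a random variable through a neural network that sets the gate angles. LPQCs are known to be universal in the 1-Wasserstein distance, but the known circuit grows with the accuracy and the size of the network is not bounded. We determine the cost of universality. Let $D$ be the dimension of the target state space, so that $D=4^n-1$ for all $n$-qubit density operators. One fixed circuit with at most $2D$ rotations, driven by a ReLU network of width $W$ and depth $L$, approximates every ensemble with error $O(\lfloor W/2\rfloor^{-L/D})$. The rate available from classical generative networks is $(W^2L)^{-1/D}$. We prove that the exponent $L/D$ is optimal for every fixed circuit and latent dimension, even with unbounded real weights. Consequently, $\Theta(D\log(1/\varepsilon))$ ReLU neurons are necessary and sufficient for error $\varepsilon$, and the same number of tanh neurons suffices. With $b$-bit weights and fixed depth $L\ge2$, the optimal error is $\min\{W^L,W^2b\}^{-1/D}$ up to logarithms.

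## I. Introduction

Quantum data often come as a distribution over states. Examples include molecular geometries encoded in amplitudes and thermal states of a disordered system. A generative model for such data has to reproduce the whole distribution, which is not determined by the average density matrix.

Tran, Chinzei, Endo, and Oshima [1] introduced LPQCs for this task and proved that they approximate every probability measure on density operators in the 1-Wasserstein distance. For $n$ data qubits, $m$ ancillas, and error $\varepsilon$, their proof uses $O(16^{n+m}\varepsilon^{-2})$ Pauli rotations. It gives no bound on the neural network (NN).

A first quantitative statement can be assembled from known results. A ReLU network of width $W$ and depth $L$ can approximate any distribution with order $W^2L$ atoms [2]. Feeding its output to a state-preparation circuit gives error $O((W^2L)^{-1/D})$ on a state space of fixed dimension $D$, at a cost of order $\varepsilon^{-D}$ weights.

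We show that the true rate for LPQCs is $W^{-L/D}$, and that logarithmically many weights suffice. The gain comes from the periodicity of rotation gates, which turns a large angle into a table lookup. Periodicity also makes the converse harder, because the model has infinite VC dimension and the usual capacity bounds do not apply. We prove that the metric entropy of the generated ensembles is nevertheless bounded, up to a logarithm and circuit-dependent factors, by the number of paths through the network. Finally, we determine how much of the gain survives at each weight precision.

## II. Preliminaries

Fix $n\ge1$ and $0\le m\le n$, and put $R=2^m$. Let $\mathcal D_m$ be the set of $n$-qubit density operators of rank at most $R$. Its dimension is

$$D=2^{n+1}R-R^2-1\ \ge\ \max\{2,\ 2^nR-1\}.$$

The case $m=n$ gives all density operators, as in Ref. [1], and $m=0$ gives the pure states. We write $d_{\rm tr}(\rho,\sigma)=\frac12\|\rho-\sigma\|_1\le1$. The distance $\mathcal W_1$ between two ensembles is the infimum of $\mathbb E\,d_{\rm tr}$ over their couplings. The letters $c,C$ denote positive absolute constants that may change between occurrences.

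*Circuits.—* We measure angles in full turns. A circuit with $K\ge1$ rotations is

$$U(\theta)=V_Ke^{-i\pi\theta_KP_K}V_{K-1}\cdots V_1e^{-i\pi\theta_1P_1}V_0 ,$$

where the $P_k$ are Pauli strings and the $V_k$ are arbitrary fixed unitaries on the data qubits and any number of ancillas. Applying $U(\theta)$ to $|0\cdots0\rangle$ and discarding the ancillas gives a state $\rho_U(\theta)$. For every unit vector $\psi$ we have $|\langle\psi|e^{-i\pi\xi P_k}|\psi\rangle|\ge|\cos\pi\xi|$. Changing one angle at a time therefore gives

$$d_{\rm tr}\big(\rho_U(\theta),\rho_U(\theta')\big)\le\sum_{k=1}^K|\sin\pi(\theta_k-\theta'_k)| .\tag{1}$$

In particular, $\rho_U(\theta)$ depends only on $\theta$ modulo 1.

*Priors and generators.—* The latent variable $z$ has a density $r\le\kappa$ on $[0,1]^d$. Every prior in Theorem 1 of Ref. [1] has this form after an affine rescaling, which the first layer absorbs. A generator $f:\mathbb R^d\to\mathbb R^K$ is a fully connected NN with $L\ge1$ hidden layers of widths $W_1,\dots,W_L$ and an affine output layer. Its weights, including biases, are arbitrary real numbers unless stated otherwise. We set

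$$M=\prod_{\ell=1}^L(W_\ell+1),$$

so that $M=(W+1)^L$ at constant width $W$. The generated ensemble $Q_f$ is the law of $\rho_U(f(z))$.

*The approximation task.—* For a circuit $U$ and a family $\mathcal F$ of generators, the worst-case error is

$$\mathsf E(U,\mathcal F)=\sup_Q\ \inf_{f\in\mathcal F}\mathcal W_1(Q,Q_f),$$

where $Q$ ranges over all probability measures on $\mathcal D_m$. We denote by $\mathrm{ReLU}(W,L)$ and $\mathrm{Tanh}(W,L)$ the networks of width $W$ and depth $L$ with the indicated activation.

## III. Optimal Universal Approximation Theorem

**Theorem 1 (Width–depth law for LPQCs).**

*(a) There is a circuit $U_*$, depending only on $n$ and $m$, with $m$ ancillas, $K_*=2^{n+m+1}-2\le2D$ rotations $R_y,R_z$, and $O(D)$ nearest-neighbor CNOTs, such that*

$$\mathsf E\big(U_*,\mathrm{ReLU}(W,L)\big)\le26\,\kappa^{1/D}\lfloor W/2\rfloor^{-L/D}\qquad(W\ge4,\ L\ge1),\tag{2}$$

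$$\mathsf E\big(U_*,\mathrm{Tanh}(W,L)\big)\le26\,\kappa^{1/D}(W-1)^{-(L-1)/D}\qquad(W\ge3,\ L\ge2).\tag{3}$$

*(b) For every circuit $U$ with $K$ rotations and every ReLU architecture $\mathcal F$,*

$$\mathsf E(U,\mathcal F)\ge c\,\big[d^3K^2M\log(2\kappa dKM)\big]^{-1/D}.\tag{4}$$

*(c) If $d=1$, then in addition $\mathsf E(U,\mathcal F)\ge c_{K,\kappa}M^{-1/D}$, where $c_{K,\kappa}>0$ depends only on $K$ and $\kappa$.*

Fix $n$, $m$, $L$, and the prior. The optimal ReLU error is then $\Theta(W^{-L/D})$ for $d=1$, and it is within a factor $O((\log W)^{1/D})$ of this rate for every $d$. Since the constants in (2)–(4) are absolute, the theorem also determines the network size uniformly in $n$.

**Corollary 2 (Size of a universal generator).** *There is an absolute $\varepsilon_0>0$ such that the following holds for $\varepsilon\le\varepsilon_0$ and $\kappa,d\le\varepsilon^{-D/16}$. The circuit $U_*$ attains $\mathsf E\le\varepsilon$ with a ReLU or tanh network having $O(D\log(1/\varepsilon))$ neurons and nonzero weights. Every ReLU architecture that attains $\mathsf E\le\varepsilon$ with a circuit of at most $\varepsilon^{-D/16}$ rotations has $\Omega(D\log(1/\varepsilon))$ hidden neurons.*

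*Proof sketch.* The argument has four parts.

1. *Catalog* (Sec. III A). We cut the latent cube into $N$ slabs of equal width and choose one state per slab, at a cost of $O((\kappa/N)^{1/D})$.
2. *Lookup* (Sec. III B). A layer of $2B$ ReLUs can read one base-$B$ digit of $z_1$ and, at the same time, multiply a register by a factor that depends on that digit. After $L$ layers the register holds $\Lambda^J$, where $J<B^L$ is the slab index. Multiplying by an output weight shifts its base-$\Lambda$ digits, and the gate discards the integer part.
3. *Entropy* (Sec. III C). Once the activation pattern is fixed, the angles are linear in the products of weights along paths. We use this to count the possible Fourier coefficients of the angle distribution, which yields (b).
4. *Occupation times* (Sec. III D). On one affine piece, the state cannot both travel and spend most of its time near a separated set. This yields (c).

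Complete proofs follow.

### A. Finite Catalogs with Prescribed Weights

We need the metric size of $\mathcal D_m$ with dimension-independent constants. The proof uses standard volume estimates and is given in Appendix A.

**Lemma 3 (Covering and packing).** *There is an absolute $c_0\in(0,1]$ such that, for every integer $N\ge1$, the set $\mathcal D_m$ is covered by $N$ closed balls of radius $9N^{-1/D}$ centered in $\mathcal D_m$, and contains $N$ states at pairwise distance at least $c_0N^{-1/D}$.*

The next lemma adapts Chevallier's greedy decomposition [3] to unequal weights.

**Lemma 4 (Catalog with prescribed weights).** *Let $p_0,\dots,p_{N-1}\in[0,p]$ sum to one. For every $Q$ on $\mathcal D_m$ there are $\rho_j\in\mathcal D_m$ with $\mathcal W_1(Q,\sum_jp_j\delta_{\rho_j})\le26p^{1/D}$.*

*Proof.* We may assume that all $p_j$ are positive. Put $t_j=\sum_{i\ge j}p_i$, and suppose that a part of $Q$ of mass $t_j$ is still unassigned. Cover $\mathcal D_m$ by $\lfloor t_j/p_j\rfloor\ge t_j/(2p)$ balls as in Lemma 3. One of them carries unassigned mass at least $p_j$. Let $\rho_j$ be its center, and transport mass exactly $p_j$ from that ball to $\rho_j$. Repeating this for every $j$ costs at most

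$$9(2p)^{1/D}\sum_jp_jt_j^{-1/D}\le9(2p)^{1/D}\int_0^1t^{-1/D}dt\le18\sqrt2\,p^{1/D}.\qquad\square$$

For the lower bounds we use the usual packing argument for spaces of measures; compare Ref. [4].

**Lemma 5 (Counting criterion).** *Let $N\ge1$ be an integer and $\varepsilon_N=c_0N^{-1/D}/18$. If $\{Q_f:f\in\mathcal F\}$ splits into fewer than $e^{N/8}$ classes of $\mathcal W_1$-diameter at most $\varepsilon_N$, then $\mathsf E(U,\mathcal F)\ge\varepsilon_N$.*

*Proof.* Arrange $2N$ separated states from Lemma 3 into $N$ pairs. A string $x\in\{0,1\}^N$ selects one state from each pair, and we let $Q^x$ be uniform on the selected states. By Hoeffding's inequality, a Hamming ball of radius $N/4$ contains at most a fraction $e^{-N/8}$ of all strings. A greedy choice therefore gives at least $e^{N/8}$ strings at pairwise Hamming distance greater than $N/4$. Any two of them satisfy

$$\mathcal W_1(Q^x,Q^y)\ge\tfrac14c_0(2N)^{-1/D}\ge3\varepsilon_N .$$

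If $\mathsf E<\varepsilon_N$, two of these targets have approximants in the same class, each with error less than $\varepsilon_N$. This contradicts the triangle inequality. $\square$

### B. Classical-Quantum Lookup

The quantum part of the construction is known. A cascade of uniformly controlled $R_y$ and $R_z$ rotations prepares every pure state of $q$ qubits up to a phase [5]. The cascade has a fixed layout with $2(2^q-1)$ single-qubit rotations and $O(2^q)$ nearest-neighbor CNOTs [5, 6]. We let $U_*$ be this layout for $q=n+m$. By purification,

$$\rho_{U_*}\big([0,1)^{K_*}\big)=\mathcal D_m .\tag{5}$$

For the classical part, fix an integer $B\ge2$ and $0<\eta<1/B$. The *plateaus* are the intervals $I_j=[j/B,(j+1)/B-\eta]$ for $0\le j<B$. A *ramp function* is a continuous piecewise affine function on $[0,1]$ whose breakpoints lie in

$$T=\{j/B-\eta,\ j/B:\ 1\le j<B\}.$$

Affine functions prescribed on the plateaus extend uniquely to a ramp function.

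Every ramp function can be written as $g(s)=\alpha+\beta s+\sum_{\tau\in T}\beta_\tau(s-\tau)_+$. If $x\ge0$, $s\in[0,1]$, and $u=xs$, positive homogeneity of the ReLU gives

$$x\,g(s)=\alpha\,(x)_++\beta\,(u)_++\sum_{\tau\in T}\beta_\tau\,(u-\tau x)_+ .\tag{6}$$

Thus a single layer of $2B$ ReLUs with inputs $(x,u)$ makes $xg(s)$ available as a linear readout, for all ramp functions $g$ at once.

**Lemma 6 (Exponential staircase).** *For every $\Lambda>0$, some network in $\mathrm{ReLU}(2B,L)$ with scalar input and output equals $\Lambda^{\lfloor B^Lz_1\rfloor}$ for all $z_1\in[0,1]$ outside a set of length at most $LB\eta$.*

*Proof.* Let $s_\ell$ be the fractional part of $B^\ell z_1$, and let $j_\ell=\lfloor Bs_{\ell-1}\rfloor$ be the $\ell$th digit of $z_1$. Each $s_\ell$ is uniform under Lebesgue measure. Hence, outside a set of length $LB\eta$, we have $s_{\ell-1}\in I_{j_\ell}$ for all $\ell\le L$.

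In layer $\ell$ use the multipliers $\lambda_j=\Lambda^{jB^{L-\ell}}$. Let $\psi$ and $\varphi$ be the ramp functions equal to $\lambda_j$ and $\lambda_j(Bs-j)$ on $I_j$. By (6), one layer implements

$$(x,\ xs_{\ell-1})\ \longmapsto\ \big(x\psi(s_{\ell-1}),\ x\varphi(s_{\ell-1})\big)=(\lambda_{j_\ell}x,\ \lambda_{j_\ell}x\,s_\ell).$$

Starting from $(1,z_1)$, the first coordinate after $L$ layers is $\Lambda^{\sum_\ell j_\ell B^{L-\ell}}=\Lambda^{\lfloor B^Lz_1\rfloor}$. $\square$

### C. Entropy of the Generated Ensembles

The *pattern* of a ReLU network at $z$ records which hidden neurons have positive preactivation. The following fact is standard.

**Lemma 7 (Patterns).** *The points with a given pattern form a convex set on which the network is affine. Every line meets at most $M$ of these sets.*

*Proof.* We use induction over the layers. Where the pattern of the first $\ell-1$ layers is fixed, the preactivations of layer $\ell$ are affine. Fixing the pattern of that layer therefore imposes half-space conditions. On an interval, each of its $W_\ell$ neurons switches at most once, so the interval splits into at most $W_\ell+1$ parts. $\square$

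The next lemma is the main step of the converse. It assumes no bound on the weights and no smoothness of the prior.

**Lemma 8 (Entropy bound).** *For every circuit with $K$ rotations, every ReLU architecture $\mathcal F$, and $0<\varepsilon\le1/2$, the set $\{Q_f:f\in\mathcal F\}$ splits into at most*

$$\exp\!\big(Cd^3K^2M\log(2\kappa KM/\varepsilon)\big)$$

*classes of $\mathcal W_1$-diameter at most $\varepsilon$.*

*Proof.* Set

$$F=\lceil8K^2/\varepsilon^2\rceil,\qquad\delta=\frac{\varepsilon}{13\kappa(2F)^K},\qquad G=\lceil8^dM/\delta\rceil .$$

We will use the standard fact that $H$ affine functions on $\mathbb R^\Gamma$ have at most $\sum_{i\le\Gamma}2^i\binom Hi\le(2H+1)^\Gamma$ sign vectors in $\{-,0,+\}^H$.

*Step 1: Reduction to Fourier coefficients.* Let $\Omega=\{\nu\in\mathbb Z^K:\|\nu\|_\infty<F\}$ and $\chi_f(\nu)=\mathbb E\,e^{2\pi i\nu\cdot f(z)}$. We claim that

$$\max_{\nu\in\Omega}|\chi_f(\nu)-\chi_g(\nu)|\le13\kappa\delta\quad\Longrightarrow\quad\mathcal W_1(Q_f,Q_g)\le\varepsilon .\tag{7}$$

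Add to each angle an independent variable $\xi$ with the Fejér density on $\mathbb R/\mathbb Z$, whose $j$th Fourier coefficient is $(1-|j|/F)_+$. Then $\mathbb E\sin^2\pi\xi=1/(2F)$. By (1), this moves each ensemble by at most $K/\sqrt{2F}\le\varepsilon/4$.

The two smoothed angle densities are trigonometric polynomials with frequencies in $\Omega$. They differ pointwise by at most $(2F)^K\cdot13\kappa\delta=\varepsilon$, so their total variation distance is at most $\varepsilon/2$. Since $d_{\rm tr}\le1$, the claim follows.

*Step 2: Path coordinates.* Consider all directed paths $\gamma$ that start at an input coordinate or a bias and end at a hidden or output neuron. Let $w_\gamma$ be the product of the weights along $\gamma$, including the bias if the path starts there.

The number $e_\ell$ of paths ending at a given neuron of layer $\ell$ satisfies $e_1=d+1$ and $e_{\ell+1}=W_\ell e_\ell+1$. Thus $e_\ell\le(d+1)\prod_{i<\ell}(W_i+1)$. A telescoping sum shows that at most $(d+1)M$ paths end at hidden neurons. The total number of paths is therefore

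$$\Gamma\le(K+1)(d+1)M\le4dKM .$$

The preactivation of each hidden or output neuron has the usual path expansion [7],

$$\sum_{\gamma\text{ ending at the neuron}}a_\gamma(z)\,z_\gamma\,w_\gamma .\tag{8}$$

Here $z_\gamma$ is the starting input coordinate, or $1$ for a bias. The factor $a_\gamma(z)\in\{0,1\}$ is determined by the pattern of the earlier layers at $z$.

We now attach three finite records to each network.

*Step 3: Patterns on a grid.* The first record lists the patterns at all points of $\{0,1/G,\dots,1\}^d$. Suppose that its entries for the layers before $\ell$ are given. By (8), its entries for layer $\ell$ are determined by the signs of at most $M(G+1)^d$ fixed linear forms in the $w_\gamma$ that end in layer $\ell$. Multiplying over the layers, the record has at most $(2M(G+1)^d+1)^\Gamma$ values.

Call a grid cube *regular* if all its corners have the same pattern. By Lemma 7, $f$ is affine on every regular cube. Every other cube has an edge whose endpoints have different patterns. There are at most $d(G+1)^{d-1}M$ such edges, again by Lemma 7, and each lies in at most $2^{d-1}$ cubes. The irregular cubes thus have total volume at most $d4^{d-1}M/G\le\delta$.

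*Step 4: Phases.* Divide $\mathbb R/\mathbb Z$ into $\lceil FG\Gamma/\delta\rceil$ equal arcs. The second record states, for each $\gamma$, which arc contains $w_\gamma/G$. It has at most $\lceil FG\Gamma/\delta\rceil^\Gamma$ values.

Let $v$ be a grid point and $\nu\in\Omega$. By (8), $\nu\cdot f(v)$ is a combination of the numbers $w_\gamma/G$ with integer coefficients. These coefficients have modulus at most $FG$ and are determined by the first record. The first two records therefore determine $\nu\cdot f(v)$ modulo 1 to within $\delta$.

*Step 5: Slopes.* For the grid cube with lowest corner $v$, define

$$\Phi_v(\omega)=\frac1\kappa\int_{[0,1]^d}r(v+u/G)\,e^{2\pi i\omega\cdot u}\,du,\qquad\omega\in\mathbb R^d .$$

This function does not depend on the network. It is bounded by $1$ and is $2\pi$-Lipschitz in the $\ell_1$ norm. By Plancherel's theorem, $\int|\Phi_v|^2\le1$.

Tile $\mathbb R^d$ by half-open boxes of side $\delta/(2\pi d)$, so that $\Phi_v$ varies by at most $\delta$ on each box. Call a box *heavy* for $v$ if $|\Phi_v|>2\delta$ somewhere in it. Then $|\Phi_v|>\delta$ throughout that box, so there are at most $\delta^{-2}(2\pi d/\delta)^d$ heavy boxes.

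If the cube is regular, its contribution to $\chi_f(\nu)$ is exactly

$$\kappa G^{-d}e^{2\pi i\nu\cdot f(v)}\,\Phi_v(\omega),\qquad\omega_j=\nu\cdot\big(f(v+\mathbf e_j/G)-f(v)\big),\tag{9}$$

where $\mathbf e_j$ is the $j$th unit vector. Given the first record, each $\omega_j$ is a fixed linear form in $(w_\gamma)$.

The third record compares each $\omega_j$ with the two endpoints, in direction $j$, of every box that is heavy for $v$. It does so for every regular cube and every $\nu\in\Omega$. It is thus a sign vector of at most

$$H=G^d(2F)^K\cdot2d\,\delta^{-2}(2\pi d/\delta)^d$$

affine functions, and it has at most $(2H+1)^\Gamma$ values for each first record. It determines whether $\omega$ lies in a heavy box and, if so, in which one. In either case it determines $\Phi_v(\omega)$ to within $4\delta$.

*Step 6: Counting.* Suppose that $f$ and $g$ have the same three records. Summing (9) over the regular cubes and bounding the other cubes by their prior mass gives

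$$|\chi_f(\nu)-\chi_g(\nu)|\le\kappa(2\pi\delta+4\delta)+2\kappa\delta\le13\kappa\delta .$$

By (7), the records define classes of diameter at most $\varepsilon$.

Put $\mathcal L=\log(2\kappa KM/\varepsilon)$. Then $\log F=O(\mathcal L)$, $\log(1/\delta)=O(K\mathcal L)$, and $\log G=O(dK\mathcal L)$. Each record therefore has at most $\exp(C\Gamma d^2K\mathcal L)$ values. Since $\Gamma\le4dKM$, the lemma follows. $\square$

### D. Proof of the Main Theorem

*Proof of Theorem 1.*

**(i) Tiling the latent space.** For an integer $N$, let $J(z)=\lfloor Nz_1\rfloor$. Each slab $\{J(z)=j\}$, $0\le j<N$, has prior mass $p_j\le\kappa/N$. Apply Lemma 4 with these weights. By (5), the catalog states can be written as $\rho_j=\rho_{U_*}(\theta^{(j)})$ with $\theta^{(j)}\in[0,1)^{K_*}$. Coupling $\rho_{U_*}(f(z))$ with $\rho_{J(z)}$ gives, for every generator $f$,

$$\mathcal W_1(Q,Q_f)\le26(\kappa/N)^{1/D}+\mathbb E\,d_{\rm tr}\big(\rho_{U_*}(f(z)),\rho_{J(z)}\big).\tag{10}$$

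To prove (a), it suffices to make the last term arbitrarily small.

**(ii) ReLU generators.** Take $B=\lfloor W/2\rfloor$, $N=B^L$, and an integer $\Lambda\ge2$. Define

$$y_{j,k}=\lfloor\Lambda\theta^{(j)}_k\rfloor,\qquad t_k=\sum_{j=0}^{N-1}y_{j,k}\Lambda^{-j-1}.$$

Let $f_k$ be $t_k$ times the output of the network in Lemma 6. Outside a set of prior mass at most $\kappa LB\eta$, we have $f_k(z)=t_k\Lambda^J$ with $J=J(z)$.

In $t_k\Lambda^J$, the terms with $j<J$ are integers, and those with $j>J$ sum to less than $1/\Lambda$. Hence the fractional part of $f_k(z)$ lies in $[y_{J,k}/\Lambda,(y_{J,k}+1)/\Lambda)$. This interval also contains $\theta^{(J)}_k$. By (1), the last term of (10) is at most $\pi K_*/\Lambda+\kappa LB\eta$. Letting $\Lambda\to\infty$ and $\eta\to0$ proves (2).

**(iii) Tanh generators.** Take $B=W-1$ and $N=B^{L-1}$. The numbers $\tanh j$, $1\le j\le N$, are linearly independent over $\mathbb Q$. Indeed, $\tanh j=(y^j-1)/(y^j+1)$ at the transcendental point $y=e^2$, so a rational relation would hold identically in $y$. But the term with the largest $j$ in such a relation has a pole at $e^{i\pi/j}$ that no other term has.

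By Kronecker's theorem, the line $t\mapsto(t\tanh j)_{j=1}^N$ is therefore dense in $(\mathbb R/\mathbb Z)^N$. For each $k$, choose $t_k$ so that $t_k\tanh(j+1)$ is as close as desired to $\theta^{(j)}_k$ modulo 1, for all $0\le j<N$.

First consider a network that may use threshold and identity units. A layer with the $B-1$ thresholds $\mathbf 1[s>j/B]$, $1\le j<B$, and two identity units implements

$$(s,J)\mapsto\big(Bs-\lfloor Bs\rfloor,\ BJ+\lfloor Bs\rfloor\big)$$

whenever $s\in[0,1]$ and $Bs\notin\mathbb Z$. Starting from $(z_1,0)$, a sequence of $L-1$ such layers computes $J(z)$. The last hidden layer computes $\tanh(J+1)$, and the output weights are the $t_k$.

Now replace $\mathbf 1[y>0]$ by $\frac12(1+\tanh(y/h))$ and the identity by $h^{-1}\tanh(hy)$. The resulting network lies in $\mathrm{Tanh}(W,L)$. As $h\to0^+$, the two replacements converge locally uniformly on $\mathbb R\setminus\{0\}$ and on $\mathbb R$, respectively. By induction over the layers, the outputs converge to $t_k\tanh(J(z)+1)$ whenever $Nz_1\notin\mathbb Z$. Dominated convergence in (10) proves (3).

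**(iv) Lower bound in any latent dimension.** Put $\mathcal L_0=\log(2\kappa dKM)$ and $N=\lceil C_1d^3K^2M\mathcal L_0\rceil$, where $C_1\ge1$ is a constant to be chosen. For $\varepsilon_N$ as in Lemma 5,

$$\log(2\kappa KM/\varepsilon_N)\le C(1+\log C_1)\mathcal L_0 .$$

Lemma 8 then gives at most $\exp(C(1+\log C_1)N/C_1)$ classes of diameter at most $\varepsilon_N$. This is less than $e^{N/8}$ when $C_1$ is a sufficiently large absolute constant. Lemma 5 yields $\mathsf E\ge\varepsilon_N$, which is (4).

**(v) Removing the logarithm for $d=1$.** We use the Turán–Nazarov inequality [8]. It states that there is an absolute $A\ge1$ such that

$$\sup_{I}|g|\le\big(A|I|/|E|\big)^{q-1}\sup_E|g|\tag{11}$$

for every $g(t)=\sum_{j=1}^qa_je^{i\omega_jt}$ with real frequencies, every bounded interval $I$, and every measurable $E\subset I$ of positive length.

Let $Q$ be uniform on $2M$ states at pairwise distance at least $\Delta=c_0(2M)^{-1/D}$. The open balls of radius $\Delta/2$ around these states are disjoint. Fix $f\in\mathcal F$ and write $\rho(z)=\rho_U(f(z))$. By Lemma 7, $[0,1]$ splits into at most $M$ intervals on which $f$ is affine. Call a target state *free* if none of these intervals is mapped entirely into its ball. At least $M$ target states are free.

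Fix a free state $\sigma$ and one of these intervals $I_0$. Let $I$ be a connected component of $\{z\in I_0:d_{\rm tr}(\rho(z),\sigma)<\Delta/2\}$. Since $I\ne I_0$, it has an endpoint $z_0\in I_0$ at which the distance equals $\Delta/2$. Let $O$ be the projector onto the positive part of $\rho(z_0)-\sigma$, and set $g(z)=\operatorname{Tr}[O(\rho(z)-\sigma)]$. Then

$$|g(z)|\le d_{\rm tr}(\rho(z),\sigma),\qquad\sup_I|g|=\Delta/2 .$$

The entries of $\rho_U(\theta)$ are trigonometric polynomials with frequencies in $\{-1,0,1\}^K$. On $I_0$, the function $g$ is therefore an exponential sum with at most $q=3^K$ terms.

Put $\zeta=(4A\kappa)^{-q}$ and $E=\{z\in I:d_{\rm tr}(\rho(z),\sigma)\le\zeta\Delta/2\}$. If $|E|>0$, then (11) gives $1\le(A|I|/|E|)^q\zeta$. In every case, $|E|\le|I|/(4\kappa)$.

The components $I$, taken over all $I_0$ and all free $\sigma$, are disjoint. Hence $Q_f$ puts mass at most $1/4$ within distance $\zeta\Delta/2$ of the free states. The target $Q$ puts mass at least $1/2$ on those states. Every coupling must therefore move mass at least $1/4$ over a distance of at least $\zeta\Delta/2$. Thus $\mathcal W_1(Q,Q_f)\ge\zeta\Delta/8$, which proves (c). $\square$

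*Proof of Corollary 2.* Take $W=4$ in (2) or $W=3$ in (3), with $L=\lceil D\log_2(26/\varepsilon)+\log_2\kappa\rceil+1$. These networks read only $z_1$, so they have $O(L+K_*)=O(D\log(1/\varepsilon))$ neurons and nonzero weights.

Conversely, if $\mathsf E\le\varepsilon$, then (4) and $\log y\le y$ give $2\kappa d^4K^3M^2\ge(c/\varepsilon)^D$. The hypotheses imply $2M^2\ge(c/\sqrt\varepsilon)^D$. An architecture with $s$ hidden neurons has $M\le2^s$, so $s=\Omega(D\log(1/\varepsilon))$. $\square$

The ReLU generators above are continuous. By the classical approximation theorem [9], they are uniform limits of networks with any bounded, continuous, nonconstant activation. The single circuit $U_*$ is therefore universal with all those activations as well.

### E. Quantum Resources

The circuit $U_*$ uses the fewest possible ancillas, and its number of rotations is optimal within a factor of two.

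**Proposition 9.** *If $\mathsf E(U,\mathcal F)=0$ for some family $\mathcal F$ of measurable generators, then $U$ has at least $m$ ancillas and at least $D$ rotations.*

*Proof.* The image of $\rho_U$ is compact. Taking point masses as targets shows that it contains $\mathcal D_m$. A state of rank $2^m$ needs $m$ purifying qubits. By (1), a $\Delta$-separated subset of the image has $O_K(\Delta^{-K})$ points. Comparing with Lemma 3 as $\Delta\to0$ gives $K\ge D$. $\square$

## IV. Finite-Precision Implementation

### A. Trading Depth against Precision

The ReLU construction stores the whole catalog in $K_*$ very long weights. This precision is needed only in the classical computation, since by (1) the hardware needs each reduced angle only to accuracy of order $\varepsilon/K_*$. We now restrict the classical precision too.

A *$b$-bit number* is an integer multiple of $2^{-b}$ of modulus at most $2^b$. Let $\mathrm{ReLU}_b(W,L)$ consist of the networks whose weights are all $b$-bit numbers.

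**Theorem 10 (Width–depth–precision law).** *Let $L\ge2$, $W\ge8$, and $\mathcal L_b=\log(2\kappa K_*Wb)$. There is an absolute $C_2$ such that, if $b\ge C_2K_*\mathcal L_b$, then*

$$\mathsf E\big(U_*,\mathrm{ReLU}_b(W,L)\big)\le C\kappa^{1/D}\min\big\{(W/8)^L,\ W^2b/\mathcal L_b\big\}^{-1/D}.\tag{12}$$

*Conversely, for any circuit and any activation, an architecture with $N_w$ weights of $b\ge1$ bits has $\mathsf E\ge c(N_wb)^{-1/D}$.*

For fixed $n$, $d$, and $L\ge2$, we have $N_w=O(W^2)$. Together with (4), the theorem gives the rate $\min\{W^L,W^2b\}^{-1/D}$ up to logarithms in the stated range of $b$.

*Proof.* For the converse, there are at most $(2^{2b+1}+1)^{N_w}<e^{3bN_w}$ networks. Apply Lemma 5 with $N=24bN_w$.

For the upper bound, write $K=K_*$. Let $B$ be the power of two in $(W/8,W/4]$. Let $S$ be the largest power of two not exceeding $\min\{B^{L-2},b/(C_2K\mathcal L_b)\}$, and put $N=B^2S$. Choose powers of two $\Lambda\in[KN,2KN)$ and $1/\eta\in[\kappa N^2,2\kappa N^2)$.

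Take the catalog and the digits $y_{j,k}$ from steps (i) and (ii) of Sec. III D. Write the slab index as $(aB+a')S+J$, where $0\le a,a'<B$ and $0\le J<S$. We spread the digits over the $B^2$ numbers

$$t_{a,a'}=\sum_{J=0}^{S-1}\sum_{k=1}^Ky_{(aB+a')S+J,\,k}\ \Lambda^{-KJ-k}.$$

The following identities hold whenever each successive remainder of $z_1$ lies in a plateau.

*Layer 1.* Let $a$ be the first base-$B$ digit of $z_1$, and let $s_1=Bz_1-a$. By (6), $2B$ units make all the pairs $(t_{a,j},t_{a,j}s_1)$, $0\le j<B$, available.

*Layer 2.* Let $\psi_j$ and $\varphi_j$ be the ramp functions that equal $1$ and $Bs-j$ on $I_j$ and vanish on the other plateaus. Together they involve at most four of the units in (6). Apply those units to the $j$th pair and sum over $j$. With at most $4B\le W$ units, this yields $(t_{a,a'},t_{a,a'}s_2)$, where $s_2=Bs_1-a'$.

*Remaining layers.* Write $S=B_3\cdots B_L$ with powers of two $1\le B_\ell\le B$. If $B_\ell=1$, layer $\ell$ copies its two nonnegative inputs. Otherwise it performs the step of Lemma 6 in base $B_\ell$, with multipliers $\Lambda^{KjB_{\ell+1}\cdots B_L}$. The final register is $x=t_{a,a'}\Lambda^{KJ}$, and the outputs are $f_k=\Lambda^{k-1}x$.

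As in step (ii), each output is within $1/\Lambda$ of the required angle modulo 1. The exceptional set has prior mass at most $\kappa N\eta\le1/N$, because the sum of the bases that exceed one is at most their product $N$. By (10), the error is at most

$$26(\kappa/N)^{1/D}+(\pi+1)/N\le31(\kappa/N)^{1/D}.$$

We have $N\ge\frac12\min\{B^L,B^2b/(C_2K\mathcal L_b)\}$ and $K^{1/D}\le(2D)^{1/D}\le2$. This gives the bound in (12).

It remains to check the precision. Each coefficient in (6) is a value, a slope, or a difference of two slopes of a ramp function. Every weight is therefore obtained by a bounded number of additions, subtractions, and multiplications from the following numbers: the $t_{a,a'}$, powers of two up to $\Lambda^{KS}$, integers up to $B$, and $1/B$, $\eta$, $1/\eta$. Each of these has $O(KS\log(2\kappa KN))$ bits. Since $N\le W^2b$, every weight has $O(KS\mathcal L_b)$ bits. This is at most $b$ when $C_2$ is large enough. $\square$

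### B. The Role of Periodicity

The rate of Theorem 1 cannot be reached by a generator that only approximates a distribution of angles within one period.

**Proposition 11.** *Consider a ReLU architecture of depth $L$ with $N_w$ real weights. Let $\mathcal F$ consist of its networks that map $[0,1]^d$ into $[0,1]^K$. For every circuit $U$ with $K$ rotations,*

$$\mathsf E(U,\mathcal F)\ge c\,\big[KN_wL\log^2(2KN_w)\big]^{-1/D}.$$

*Proof.* Each output coordinate ranges over a class of pseudo-dimension $V\le CN_wL\log N_w$ [10]. A class of $[0,1]$-valued functions of pseudo-dimension $V$ is covered by $e(V+1)(2e/\delta)^V$ balls of radius $\delta$ in $L^1(r)$ [11]. Take $\delta=\varepsilon/(2\pi K)$. By (1), the generated ensembles split into at most $\exp(CKN_wL\log N_w\log(2K/\varepsilon))$ classes of diameter at most $\varepsilon$. Now apply Lemma 5 as in step (iv), with $N=\lceil C_1KN_wL\log^2(2KN_w)\rceil$. $\square$

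Since $L\le N_w$, such generators need at least $\varepsilon^{-D/2}$ weights, up to logarithms, for any fixed circuit. Corollary 2 needs only $O(D\log(1/\varepsilon))$.

## V. Related Works and Discussion

The closest work is Ref. [1], from which we take the model and the plan of assigning catalog states to latent slabs. Theorem 1 replaces its accuracy-dependent circuit by a fixed circuit of optimal order and determines the size of the ReLU generator. The same authors proved universality of many-body projected ensembles for pure states [12], with a number of ancillas that grows with the accuracy. Universality of parameterized circuits for classical distributions was established by Barthe *et al.* [13].

For classical ReLU generators and arbitrary targets, Yang, Li, and Wang [2] obtained the rate $(W^2L)^{-1/D}$. Perekrestenko, Eberhard, and Bölcskei [14] studied generation from a one-dimensional source with quantized weights. Bailey and Telgarsky [15] obtained rates exponential in the depth for the uniform target on a cube, with lower bounds that count affine pieces. Piece counting alone is not enough for LPQCs, because one affine piece can wind densely around the torus of angles. Lemma 8 and the occupation-time argument deal with this winding.

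Reading digits from a long weight goes back to Bartlett, Maiorov, and Meir [16], and periodic activations are known to accelerate it in function approximation. Yarotsky and Zhevnerchuk [17] reach error $\varepsilon$ with $O(\log^2(1/\varepsilon))$ weights by mixing ReLU and periodic units. Shen, Yang, and Zhang [18] select a digit by an exponential shift followed by a periodic step function. Yarotsky [19] uses Kronecker's theorem as we do in step (iii). Zhang, Shen, and Xu [20] obtain geometric decay in the depth with sine units in the hidden layers. Our upper bounds build on this line of ideas. In an LPQC the periodic operation is available only once, after the output layer. Identity (6) combines digit extraction and multiplication in one layer, which gives the exact exponent $L/D$. To our knowledge, this rate, its converse for unbounded weights, and the precision law are new.

These results concern expressivity and give no guarantee about training. They do not show a quantum computational advantage, since a classical simulation of the circuit has the same periodicity. By Theorem 10, a universal model still has to store $(c/\varepsilon)^D$ bits in total, however few weights hold them.

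Three gaps remain. We have no matching lower bound for tanh networks with unrestricted real weights. We do not know whether the logarithm in (4) is needed for $d\ge2$. At fixed width, the base of the exponential decay in $L/D$ is determined only between $\lfloor W/2\rfloor$ and $W+1$.

## Appendix A: Covering and Packing of Low-Rank States

*Proof of Lemma 3.*

*Covering.* Write $\rho=AA^\dagger$ with $A\in\mathbb C^{2^n\times R}$ and Hilbert–Schmidt norm $\|A\|_2=1$. After multiplying $A$ on the right by a unitary, we may assume that its top $R\times R$ block is lower triangular with real diagonal. Such matrices form a real vector space of dimension $D+1$. On its unit sphere, Hölder's inequality gives

$$d_{\rm tr}(AA^\dagger,A'A'^\dagger)\le\|A-A'\|_2 .$$

For $\varepsilon\le1$, take a maximal $\varepsilon$-separated subset of the sphere. The open balls of radius $\varepsilon/2$ around its points are disjoint and lie in the shell with radii $1\pm\varepsilon/2$. The subset therefore has at most

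$$(2/\varepsilon+1)^{D+1}-(2/\varepsilon-1)^{D+1}\le2(D+1)(3/\varepsilon)^D\le(9/\varepsilon)^D$$

points. Take $\varepsilon=9N^{-1/D}$. If this exceeds one, a single ball suffices.

*Packing.* Let $\mathcal V$ be the $D$-dimensional real space of Hermitian matrices

$$X=\begin{pmatrix}H&Y^\dagger\\Y&0\end{pmatrix},\qquad H\in\mathbb C^{R\times R},\quad\operatorname{Tr}H=0 .$$

The block $Y$ is absent when $m=n$. Let $\mathcal B_\infty$, $\mathcal B_2$, and $\mathcal B_1$ be the unit balls of the operator, Hilbert–Schmidt, and trace norms in $\mathcal V$.

For $X\in\frac18\mathcal B_\infty$ and $t\in[\frac12,1]$, the matrix

$$\frac1R\begin{pmatrix}tI+H&Y^\dagger\\Y&Y(tI+H)^{-1}Y^\dagger\end{pmatrix}$$

is positive semidefinite of rank $R$. Its trace is continuous in $t$ and lies in $[t,t+\frac1{24}]$. Some value of $t$ therefore makes it a state $\rho_X\in\mathcal D_m$.

We recover $X/R$ from $\rho_X$ by deleting the lower right block and the scalar part of the upper left block. This linear map increases trace norms by a factor of at most three. Hence

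$$d_{\rm tr}(\rho_X,\rho_{X'})\ge\|X-X'\|_1/(6R).\tag{A1}$$

Let $Z$ be a standard Gaussian vector in $\mathcal V$. It is a conditional expectation of a standard Gaussian Hermitian matrix of size $2^n$, whose expected operator norm is at most $C2^{n/2}$ [21]. By Jensen's inequality, $\mathbb E\|Z\|_\infty\le C2^{n/2}$. Also, $\mathbb E\|Z\|_2\ge c\sqrt D$ and $D\ge2^nR/2$. For $\Theta$ uniform on the Hilbert–Schmidt unit sphere of $\mathcal V$, it follows that

$$\mathbb E\|\Theta\|_\infty=\frac{\mathbb E\|Z\|_\infty}{\mathbb E\|Z\|_2}\le\frac C{\sqrt R}.$$

Polar integration and Jensen's inequality then give

$$\frac{\operatorname{vol}\mathcal B_\infty}{\operatorname{vol}\mathcal B_2}=\mathbb E\|\Theta\|_\infty^{-D}\ge(\sqrt R/C)^D .$$

The ball $\mathcal B_1$ is contained in the polar $\mathcal B_\infty^\circ$ taken in $\mathcal V$. The Blaschke–Santaló inequality [21] states that $\operatorname{vol}\mathcal B_\infty\cdot\operatorname{vol}\mathcal B_\infty^\circ\le(\operatorname{vol}\mathcal B_2)^2$. Therefore

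$$\frac{\operatorname{vol}\mathcal B_\infty}{\operatorname{vol}\mathcal B_1}\ge\Big(\frac{\operatorname{vol}\mathcal B_\infty}{\operatorname{vol}\mathcal B_2}\Big)^2\ge(cR)^D .$$

A maximal subset of $\frac18\mathcal B_\infty$ that is $6R\Delta$-separated in trace norm thus has at least

$$\frac{\operatorname{vol}(\frac18\mathcal B_\infty)}{\operatorname{vol}(6R\Delta\,\mathcal B_1)}\ge\Big(\frac c{48\Delta}\Big)^D$$

points. By (A1), the corresponding states are $\Delta$-separated. Taking $c_0=\min\{1,c/48\}$ and $\Delta=c_0N^{-1/D}$ proves the lemma. $\square$
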